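\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mn}{\medskip\noindent}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Finding Hidden Permutations by Combinatorial Search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of identifying a hidden permutation of $n$ elements. A query is itself a permutation, and its answer is the number of positions at which it agrees with the hidden one. The best published bound for this game, Permutation Mastermind, has been $O(n\log n)$ since the work of Ko and Teng in 1986, and this order was conjectured to be necessary. We disprove the conjecture with a deterministic polynomial time algorithm that asks $O(n)$ queries. More generally, Mastermind without repeated colors, with $n$ positions and $k\geq n$ colors, can be solved with $k+O(n)$ black-peg queries or $O(n+k/n)$ black-white queries. All these bounds are optimal up to constant factors.

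We also allow an adversary to replace up to $L$ answers by lies. A randomized algorithm, built on random tests and walks that undo mistakes, still finds the permutation with $O(n+L)$ queries, which is again optimal. Randomness is essential here: for $L=n$, every deterministic algorithm needs $\Omega(n\log n/\log\log n)$ queries.
\end{abstract}

\section{Introduction}

\subsection{Permutation Finding Problem}

Let $k\geq n\geq 2$. A \emph{secret} is an injective map $\sigma$ from $n$ positions to $k$ colors. We wish to identify it by making \emph{guesses}, which must also be injective maps. Two kinds of answers have been considered:

\mn
{\bf Black-peg query:} For a guess $\pi$, one learns the number of positions $i$ with $\pi(i)=\sigma(i)$.

\mn
{\bf Black-white query:} One learns, in addition, the number of colors used by both $\pi$ and $\sigma$. This is the game Bulls and Cows.

\mn
For $k=n$ the two coincide, and the game is called Permutation Mastermind. Logarithms are to base $2$ throughout.

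If colors may be repeated, the game is ordinary Mastermind. With two colors it is essentially coin weighing on a spring scale \cite{ER,CM,Lin}. For $k=n$, Chv\'atal \cite{Chv} used $O(n\log n)$ queries, and Doerr, Doerr, Sp\"ohel and Thomas \cite{DDST} reduced this to $O(n\log\log n)$. Martinsson and Su \cite{MS} reached $O(n)$ with a randomized algorithm, and Martinsson \cite{Mar} found the deterministic order of magnitude for all $k$ and $n$. These algorithms repeat colors in their guesses even when the secret is a permutation.

Less is known without repetition. Ko and Teng \cite{KT} solved Permutation Mastermind with $O(n\log n)$ queries. El Ouali and Sauerland \cite{ES} and El Ouali, Glazik, Sauerland and Srivastav \cite{EGSS} improved the constant and obtained $O(n\log n+k)$ black-peg queries for $k\geq n$. Larcher, Martinsson and Steger \cite{LMS} showed that, for $k=n$, $O(n\log n)$ non-adaptive queries suffice. The lower bounds for $k=n$ are $n-\log\log n$ \cite{BCS} and $n$ \cite{EGSS}. Ko and Teng conjectured that $\Omega(n\log n)$ queries are needed, and \cite[Section 4]{EGSS} names this conjecture as the main open problem.

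In 2022, Martinsson \cite{Mar} announced a companion paper on optimal solutions for $k=n$. We know of no available proof, but the case $k=n$ of our first theorem was anticipated by that announcement. The announcement does not concern $k>n$ or false answers.

\begin{theorem}\label{main}
For all $k\geq n\geq 2$, a deterministic algorithm running in time polynomial in $k$ finds the secret with $k+O(n)$ black-peg queries. In particular, Permutation Mastermind can be solved with $O(n)$ queries.
\end{theorem}

Counting shows that $\log (n!)/\log(n+1)=\Omega(n)$ queries are necessary. So are $k-n$ queries: after fewer answers, all equal to $0$, each position has more than $n$ untried colors and several secrets remain. Hence the query complexity is $\Theta(k)$, and it is $(1+o(1))k$ when $k/n\to\infty$.

\begin{corollary}\label{bc}
For all $k\geq n\geq 2$, the deterministic query complexity with black-white queries is $\Theta(n+k/n)$.
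\end{corollary}

Next we allow lies. The secret is fixed in advance. An adversary, who knows it and sees each guess, may replace up to $L$ answers by arbitrary numbers in $\{0,\dots,n\}$. The algorithm knows $L$.

\begin{theorem}\label{lies}
For $k=n$ and every $L\geq 0$, a randomized algorithm asks $O(n+L)$ queries and outputs the secret with probability $1-O(1/n)$, against every adversary who lies at most $L$ times.
\end{theorem}

This is optimal, as the first $L$ answers need not depend on the secret. We do not claim polynomial time for this algorithm. In contrast, against a linear number of lies the bound conjectured by Ko and Teng is nearly correct for deterministic algorithms.

\begin{theorem}\label{lower}
For $k=n$, a deterministic algorithm that always finds the secret despite up to $n$ lies asks $\Omega(n\log n/\log\log n)$ queries in the worst case.
\end{theorem}

\subsection{Matching Weighing Problem}

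Regard positions as rows and colors as columns of a board. A \emph{matching} is a set of cells with no two in one row or column. The secret is a matching, whose cells we call \emph{hits}. The \emph{weight} $w(X)$ of a set of cells is the number of hits in it, and a \emph{matching query} returns the weight of a matching of any size. This is coin weighing in which only matchings may be put on the scale.

Suppose there are $N$ rows, $N$ a power of two, and $K$ columns, $K$ a multiple of $N$, both numbered from $0$. The board is partitioned into the \emph{diagonals} $\{(i,i\oplus s):0\leq i<N\}$, $0\leq s<K$, where $\oplus$ is bitwise addition modulo $2$. Each diagonal is a matching.

\begin{theorem}\label{mw}
Suppose the hits form a matching and the weights of all diagonals are known. Then a deterministic polynomial time algorithm finds all hits with $O(N)$ matching queries.
\end{theorem}

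Our starting point is the coin weighing algorithm of Kim \cite{Kim}. Building on Bshouty \cite{B09} and Bshouty and Mazzawi \cite{BM}, it bisects many sets at once and reads the results from a triangular search matrix. Its new idea is to go ahead with values that may be wrong, and to let cheap random tests drive a biased walk that returns to the first mistake. We use the simultaneous bisection for Theorem \ref{mw}, and the tests and walks, at two scales, for Theorem \ref{lies}. Backtracking of this kind also appears in noisy search \cite{FRPU} and interactive coding \cite{Sch}.

The difficulty is that only $2^j$ sets of size $N/2^j$ fit in one query. Doing the bisections level by level therefore costs about $\sum_{j\leq \log N}N/j$, which is of order $N\log\log N$. The remedy of mixing all levels in the same queries is due to Martinsson and Su \cite{MS}. Their recursion needs only that the sets use different rows. Ours must use different columns too, and we achieve this by a pipeline in which a level is served only when its queue is long.

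Section \ref{pre} gives the search matrices. Theorem \ref{mw} is proved in Section \ref{smw}, Theorem \ref{main} and its corollary in Section \ref{sperm}, and Theorems \ref{lies} and \ref{lower} in Section \ref{slies}.

\section{Preliminaries}\label{pre}

An \emph{interval} always means a dyadic interval $\{t2^j,\dots,(t+1)2^j-1\}$. Two intervals are nested or disjoint. A \emph{segment} is the part of a diagonal in an interval of rows. Its columns form an interval of the same length.

Two sets of cells \emph{clash} if some row or column meets both. A \emph{test} is a matching whose weight we want to know. A signed sum of the weights of pairwise non-clashing tests can be obtained from two matching queries, one for each sign.

The first lemma is a form of Lindstr\"om's triangular construction \cite{Lin}; see also \cite{B09,BM}.

\begin{lemma}\label{tri}
Let $b\geq1$ and $\nu=2b$. For $A,T\subseteq\{1,\dots,\nu\}$, let $Z_A$ and $S_T$ be integers with $0\leq S_T<2^b$, and with $S_T=0$ if $|T|<b$. Then all $Z_A$ and $S_T$ can be computed in polynomial time from the $2^\nu$ numbers
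$$y_T=S_T+\sum_A(-1)^{|A\cap T|}Z_A .$$
\end{lemma}

\begin{proof}
The sum $\sum_{U\subseteq T}(-1)^{|T\setminus U|}(-1)^{|A\cap U|}$ equals $(-2)^{|T|}$ if $T\subseteq A$, and $0$ otherwise. Hence
$$\sum_{U\subseteq T}(-1)^{|T\setminus U|}y_U\equiv S_T+\sum_{U\subsetneq T}(-1)^{|T\setminus U|}S_U \pmod{2^{|T|}}.$$
This gives the $S_T$ in order of increasing $|T|$. The $Z_A$ then follow by inverting the Hadamard matrix $((-1)^{|A\cap T|})$.
\end{proof}

We iterate the lemma in the manner of Cantor and Mills \cite{CM}. A \emph{lane} is a list of tests, each of weight less than $2^b$. Tests in the same lane may clash.

\begin{corollary}\label{lanes}
Let $\nu=2b$, $D\geq1$ and $B=2^{\nu D-1}$. For each $d=0,\dots,D-1$, let at most $2^{\nu d}$ lanes of \emph{depth} $d$ be given, each with at most $B/2^{\nu d}$ tests. If tests in different lanes never clash, then $4B$ matching queries give the weights of all tests, in polynomial time.
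\end{corollary}

\begin{proof}
We show by induction on $D$ that $2^{\nu D}$ signed sums suffice, each involving at most one test from each lane. For $D=0$ there are no lanes, and we take one empty sum.

For $D\geq1$, share the lanes of each positive depth evenly among $2^\nu$ families, indexed by the sets $A$. With depths lowered by one, each family satisfies the hypothesis for $D-1$ and so has $2^{\nu(D-1)}$ signed sums. For each $r\leq 2^{\nu(D-1)}$, apply Lemma \ref{tri} with $Z_A$ the $r$th sum of family $A$. At least $2^{\nu-1}$ sets $T$ have $|T|\geq b$, so the $S_T$ can carry the weights of $2^{\nu-1}$ tests of the lane of depth $0$. Altogether $B$ such tests are carried. The $y_T$ are the required sums.
\end{proof}

Against lies we need a search matrix that tolerates errors. The next lemma is proved in the Appendix by the random method of Erd\H{o}s and R\'enyi \cite{ER}. For unrestricted coin weighing with errors, see Bshouty \cite{B12}.

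\begin{lemma}\label{robust}
Let $R$ be a positive integer. Let finitely many nonempty tests be given, each with a \emph{class} $d\in\{0,1,\dots\}$, such that

\mn
(a) each class has at most $32R$ tests, and

\mn
(b) for $e\leq d$, each test of class $d$ clashes with at most $128R/4^e$ tests of class $e$, counting itself.

\mn
Then there are $O(R)$ matching queries, and a rule for estimating the weights from the answers, with the following property. If each class has total weight at most $32R$ and at most $R$ answers are wrong, then for every $d$ at most $2^{-d}R/512$ tests of class $d$ get wrong estimates.
\end{lemma}

We also need a consequence of Azuma's inequality; see \cite{McD}.

\begin{lemma}\label{conc}
Let $f$ be a function on the permutations of $m$ elements that changes by at most $c$ when two values are exchanged. For uniformly random $\sigma$ and $t\geq0$,
$$\Pr[\,|f(\sigma)-E[f(\sigma)]|\geq t\,]\leq 2e^{-t^2/(2c^2m)}.$$
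\end{lemma}

Finally, we use two standard facts about a $t\times t$ board. They follow from Hall's theorem and from the number of derangements.

\mn
(F1) A set with at least $t/2$ cells in each row and column contains a perfect matching.

\mn
(F2) For $t\geq2$, a uniformly random perfect matching avoids any given matching with probability at least $1/3$.

\section{Matching Weighing Problem}\label{smw}

We prove Theorem \ref{mw}. We may assume that $N$ is large, since otherwise we can query every cell of the at most $N$ diagonals of positive weight. Our basic tool is the following.

\mn
{\bf Binary Search} A \emph{search} is given by a subset $X$ of a diagonal and a number $r\leq w(X)$. Its \emph{target} is the $r$th hit of $X$ in the order of rows. It maintains a segment containing the target, initially the whole diagonal, and the number of hits of $X$ preceding that segment. Its test is the intersection of $X$ with the first half of the segment. The weight of the test tells which half contains the target, and the search \emph{advances} to that half.

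\medskip
Run alone, a search costs $\log N$ queries. We will run many searches together, always with distinct targets. Fix an integer $1\leq b\leq\log\log N$ and suppose that $w(X)<2^b$ for all of them. Put
$$h=\Big\lfloor\frac{\log N}{10}\Big\rfloor,\quad \ell^*=\frac N{2^h},\quad \nu=2b,\quad D=\Big\lfloor\frac h{2\nu}\Big\rfloor+1,\quad B=2^{\nu D-1}.$$
Note that $B\leq 2^{h/2}\log^2N$. Short segments are easy to handle.

\begin{lemma}\label{finish}
Any $m$ searches whose segments have length $\ell^*$ can be completed with $O(bm+N^{0.96})$ queries.
\end{lemma}

\begin{proof}
An interval of $\ell^*$ rows or columns contains at most $\ell^*$ targets, so each segment clashes with fewer than $2\ell^*$ others. We can therefore divide the searches greedily into at most $2\ell^*+m/(DB)+1$ groups, each with at most $DB$ pairwise non-clashing segments. The lanes of Corollary \ref{lanes} have room for $DB$ tests, so $4B$ queries advance a whole group. The total cost is at most $(2\ell^*+m/(DB)+1)\,4B\log N=O(bm+N^{0.96})$.
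\end{proof}

It remains to reach length $\ell^*$. Suppose there are at most $m$ searches, where $m$ is a power of two and $N/\log^2N\leq m\leq N$. A search is at \emph{level} $j$ if its segment has length $\ell_j=m/2^{j+6}$. Define $J$ by $\ell_J=\ell^*$, so that $0<J\leq h$.

\mn
{\bf Constructing boxes:} The columns fall into intervals of length $N$, which we call \emph{blocks}. The cells of a block form a union of diagonals, so its weight is known. Start with each block as a \emph{bundle}, and merge two bundles as long as there are two with total weight at most $\ell^*$. In the end at most one bundle has weight at most $\ell^*/2$, so there are at most $2N/\ell^*+1\leq 3\cdot2^h$ bundles.

A \emph{strip} of level $j$ consists of those columns of a bundle whose residues modulo $N$ lie in a given interval of length $\ell_j$. Any two strips are nested or disjoint. For $j\leq J$, a strip of level $j$ contains at most $\ell_j$ hits, because its bundle either is a single block or has weight at most $\ell^*$. A \emph{box} of level $j$ is the product of an interval of $\ell_j$ rows and a strip of level $j$. There are at most $3\cdot 8^h$ such boxes, and the segment of a search at level $j$ lies in one of them.

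For $0\leq j<J$, put
$$s_j=2^{\nu\lfloor j/(2\nu)\rfloor},\quad p_j=2^{\lfloor j/4\rfloor},\quad P=2^{\lfloor h/4\rfloor},\quad R=PB,\quad \theta_j=2s_jp_j\ell_j+3\cdot8^hR .$$
Then $s_j$ divides $B$, $p_j$ divides $P$, and $s_jp_j\leq2^{3j/4}$. Thus
\begin{equation}\label{stuck}
\sum_{j<J}\theta_j\leq\frac m{32}\sum_{j\geq0}2^{-j/4}+3h8^hR\leq\frac m5+N^{0.4}\leq\frac m2 .
\end{equation}
Call level $j<J$ \emph{ready} if more than $\theta_j$ searches are at that level.

\begin{lemma}\label{round}
With $O(bR)$ queries in total, one can advance exactly $R$ searches from every ready level.
\end{lemma}

\begin{proof}
Let $j$ be ready. Among the boxes of level $j$ holding at least $R$ searches of that level, take a maximal non-clashing family. It has at least $s_jp_j$ members. Otherwise at most $2s_jp_j\ell_j$ searches have targets in its rows or columns, and all other searches of level $j$ lie in boxes holding fewer than $R$. This would give at most $\theta_j$ searches.

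Choose $s_jp_j$ boxes of the family and $R/(s_jp_j)$ searches in each. Divide the tests chosen in one box into $P/p_j$ lanes of $B/s_j$ tests. Level $j$ now has $s_jP$ lanes.

We distribute the lanes of all ready levels among $17P$ batches, so that in each batch the boxes of different lanes do not clash and level $j$ has at most $s_j$ lanes. Place the lanes one at a time, in order of increasing level. A box of level $j$ clashes with at most two chosen boxes of each level $i\leq j$, one containing its rows and one containing its columns. Clashes therefore exclude at most $\sum_{i\leq j}2P/p_i<16P$ batches. At most $P$ further batches already have $s_j$ lanes of level $j$. So some batch is always available.

Fix a batch and a residue $e\in\{0,\dots,2\nu-1\}$. The lanes of level $2\nu d+e$ in the batch can serve as the lanes of depth $d$ in Corollary \ref{lanes}. Hence all the weights are found with $17P\cdot2\nu\cdot4B=O(bR)$ queries.
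\end{proof}

\mn
{\bf Algorithm A} (i) Bring each search to level $0$ by querying its tests one at a time.

\mn
(ii) While some level is ready, apply Lemma \ref{round}. Each application is called a round.

\begin{lemma}\label{pass}
Algorithm A asks $O(m(b+\log(N/m)))$ queries and brings all but at most $m/2$ searches to length $\ell^*$.
\end{lemma}

\begin{proof}
When no level is ready, at most $m/2$ searches are at levels less than $J$, by (\ref{stuck}). Part (i) costs at most $m(\log(N/m)+6)$ queries.

Level $0$ receives no searches in (ii), so it is not served after round $m/R$. A level $j\geq1$ starts empty, receives at most $R$ searches per round, and loses $R$ whenever it starts a round with more than $\theta_j$. It therefore never starts a round with more than $\theta_j+R$. Consequently, if level $j-1$ is not served after round $t$, then level $j$ is not served after round $t+1$. There are thus at most $m/R+J$ rounds. Since $JR\leq m$, they cost $O(bm)$ queries.
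\end{proof}

The full algorithm maintains disjoint \emph{pieces}. These are subsets of diagonals, of known weight, that together contain all hits not yet found. Initially they are the diagonals of positive weight.

\mn
{\bf Algorithm B} For $b=\log N+1,\log N,\dots,1$, do the following.

\mn
(i) For each piece $X$ with $w(X)\geq2^{b-1}$, create a search for its $\lceil w(X)/2\rceil$th hit. If $b>\log\log N$, run each search alone and go to (iv).

\mn
(ii) Set $m=N/2^{b-1}$. While $m\geq N/\log^2N$, apply Algorithm A, set aside the searches that reach length $\ell^*$, restart the others, and halve $m$.

\mn
(iii) Complete the searches set aside by Lemma \ref{finish}, and run each remaining search alone.

\mn
(iv) Replace each searched piece by its two parts before and after the target.

\mn
{\bf Correctness of the algorithm} At the start of stage $b$, every piece has weight less than $2^b$. This holds initially, and it is preserved because both parts in (iv) have weight at most $\lfloor w(X)/2\rfloor<2^{b-1}$. The pieces are disjoint, so (i) creates at most $N/2^{b-1}$ searches, with distinct targets. The lemmas above therefore apply. After stage $1$ all pieces have weight $0$, and every hit has been found. All choices are greedy, so the running time is polynomial.

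\mn
{\bf Query Complexity} The stages with $b>\log\log N$ cost $\sum_b 2^{1-b}N\log N=O(N)$ queries. By Lemmas \ref{finish} and \ref{pass}, any other stage costs
$$O\Big(\sum_{t\geq0}\frac{(b+t)N}{2^{b+t}}+\frac N{\log N}\Big)=O\Big(\frac{bN}{2^b}+\frac N{\log N}\Big).$$
The sum over $b\leq\log\log N$ is $O(N)$, and Theorem \ref{mw} follows. \qed

\section{Finding Hidden Permutations}\label{sperm}

A guess must use every row. To simulate a matching query, we complete the matching with cells that are known not to be hits. Call such cells \emph{blank}.

\begin{lemma}\label{pad}
After $O(k)$ black-peg queries, every matching query can be answered with at most two black-peg queries, in polynomial time.
\end{lemma}

\begin{proof}
We may assume $k\geq7$. Add $k-n$ rows without hits, so that every perfect matching of the $k\times k$ board can be weighed by one guess.

We first show that $O(k)$ guesses reveal the hits of any perfect matching $\pi$. Let $x_i=1$ if $(i,\pi(i))$ is a hit, and $x_i=0$ otherwise. Let $\pi'$ be obtained by exchanging $\pi(i)$ and $\pi(j)$. Each new cell shares a row or column with each old one. So the new cells are not hits if an old one is, and
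$$x_i+x_j=\max\{0,\,w(\pi)-w(\pi')\}.$$
These sums, for the pairs containing one fixed row and for one further pair, determine all $x_i$.

The $k$ cyclic shifts partition the board, so by weighing them and using the above we can find a hit with $O(k)$ guesses. We keep this hit in all later guesses and delete its row and column. After at most three deletions, either all hits are known or the side $k'$ of the board is divisible by $4$.

Cut the board into $16$ squares of side $k'/4$, and partition each square into $k'/4$ perfect matchings of that square. Extend one of them to a perfect matching of the board and find its hits. Substituting the other matchings of the square in turn then gives their weights. This costs $O(k)$ guesses for all the squares.

Four squares in the same rows contain at most $k'/4$ hits, so at most $k'/4$ of their matchings have positive weight. Hence each row has at most $k'/4$ cells that are not blank, and so does each column. By (F1), every matching with at most $k'/2$ cells can be completed by blank cells. An arbitrary matching consists of two such matchings and of cells in deleted rows and columns, whose weights are known.
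\end{proof}

\mn
{\bf Proof of Theorem \ref{main}} Let $N$ be the least power of two with $N\geq n$. Enlarge the board to $N$ rows and $N\lceil k/N\rceil$ columns. The added cells are not hits and are omitted from every query.

If $k<2N$, apply Lemma \ref{pad} and weigh the at most $2N$ diagonals. This takes $O(n)$ guesses.

If $k\geq2N$, each diagonal in the first $N\lfloor k/N\rfloor$ columns is a guess when restricted to the original rows. Ask these at most $k$ guesses. At most $n$ answers are positive, so each row has at least $2N-n\geq n$ blank cells. Any matching can now be completed greedily to a guess. In this way we weigh the at most $N$ remaining diagonals.

In both cases, Theorem \ref{mw} finds the secret with $O(n)$ further guesses. \qed

\mn
{\bf Proof of Corollary \ref{bc}} We use Martinsson's theorem on sparse set queries \cite{Mar}: a subset of at most $n$ out of $k$ elements can be found deterministically with $O(n\log(1+k/n)/\log n+k/n)$ queries, each returning the size of its intersection with a chosen set of at most $n$ elements. This bound is $O(n+k/n)$.

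Let $k>n$. Fix $n+1$ colors and make $n+1$ guesses, each omitting one of them. The answers determine which of these colors the secret uses. Any set of at most $n$ colors can then be filled up to size $n$ with colors of known status. So we can find the colors of the secret, and we finish by Theorem \ref{main} with $k=n$.

Conversely, there are at least $n!$ secrets and at most $(n+1)^2$ answers to a query, which gives $\Omega(n)$. Also, fewer than $k/n-1$ guesses leave more than $n$ colors untried, and the secret may use only these. \qed

\section{Finding Permutations in Spite of Lies}\label{slies}

In this section $k=n$. We first find a fixed fraction of the hits when lies are rare, and then remove both restrictions by a walk.

\begin{lemma}\label{part}
There are constants $C,\eps>0$ such that, for each $m\geq1$, a randomized algorithm for the $m\times m$ board always makes at most $Cm$ guesses and outputs a matching of $\lceil m/64\rceil$ cells, with the following guarantee. The probability that there are fewer than $\eps(m+1)$ lies and yet some output cell is not a hit is at most $\min\{1/100,C/m\}$.
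\end{lemma}

For $m$ below a sufficiently large constant $m^*$, we guess all $m!$ permutations. Taking $\eps\leq\min\{1/m^*,1/128\}$, fewer than $\eps(m+1)$ lies then means none. So let $m\geq m^*$.

\mn
{\bf Simulating matching queries:} Split the matching into two parts of at most $m-2$ cells. Complete each part to a guess uniformly at random, $r$ times independently, and take the smallest answer. Add the two results. By (F2), the true answers give the right weight except with probability at most $2(2/3)^r$. Each lie affects only one matching query.

\mn
{\bf Constructing cohorts:} Relabel the columns uniformly at random, so that the secret is a uniformly random permutation. Let $M=2^h$ satisfy $m/2<M\leq m$, and consider only the first $M$ rows and columns. Let $G$ be the power of two with $2h\leq G<4h$. Divide the $M$ diagonals into $G$ \emph{cohorts} of $R=M/G$ diagonals each. With probability $1-O(1/m)$, every cohort has the following properties.

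\mn
(P1) At least $R/4$ of its diagonals contain a hit.

\mn
(P2) For each $0\leq i\leq h/4$, each interval of $M/2^i$ rows or columns contains at most $2R/2^i$ hits of the cohort.

\mn
Indeed, by inclusion and exclusion a diagonal contains a hit with probability at least $M/m-(M/m)^2/2\geq3/8$. Each count in (P2) has expectation at most $R/2^i$. Lemma \ref{conc}, with $c=2$ and $t=M^{2/3}$, and a union bound give the claim.

The \emph{children} of a segment are its two halves, except that the only child of a single cell is the cell itself. A \emph{state of height} $j$ for a cohort is a set of segments of length $\max\{M/2^j,1\}$ on distinct diagonals of the cohort, subject to one condition: for each $i\leq\min\{j,h/4\}$, each interval of $M/2^i$ rows or columns meets at most $2R/2^i$ of them. Put
$$\eta_j=2^{-\lfloor j/16\rfloor}\frac R{512},\qquad \gamma_j=\frac R4-2\sum_{i<j}\eta_i\geq\frac R8 .$$
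A state of height $j$ is \emph{good} if at least $\gamma_j$ of its segments contain a hit.

Each cohort keeps a stack of states of heights $0,1,2,\dots$, and its \emph{height} is that of its top state. Initially the stack holds only the set of all $R$ diagonals, which is good by (P1). Cohort $g$, for $0\leq g<G$, makes its steps $\tau=0,\dots,2h-1$ in rounds $g+\tau$.

\mn
{\bf Algorithm C} (i) In each round, every cohort making a step submits the children of the segments in its top state. At step $\tau$, these tests have class $\lfloor\tau/16\rfloor$. Estimate the weights of all submitted tests together by Lemma \ref{robust}.

\mn
(ii) Each such cohort, of height $j$ say, takes a largest state $S'$ of height $j+1$ made of its tests with positive estimates. If $|S'|\geq\gamma_j-\eta_j$, it pushes $S'$. Otherwise it pops its top state. The cohort is abandoned if its stack becomes empty or its height is less than half the number of steps it has made.

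\mn
(iii) After the last round, the cohorts not abandoned have height at least $h$, so their top states consist of single cells. List these cells. Delete all listed cells in rows or columns having more than $64$ listed cells. By K\H{o}nig's theorem, divide the rest into $64$ matchings.

\mn
(iv) For each of these matchings $X$, weigh $16m$ subsets of $X$, chosen so that any two possible sets of hits in $X$ disagree on more than $4m$ weights. Take the set of hits that fits the most answers. Output $\lceil m/64\rceil$ of the cells so found that form a matching, or an arbitrary matching of that size if this is impossible.

\medskip
The subsets in (iv) exist. A random subset distinguishes two given sets with probability at least $1/2$, so by Hoeffding's inequality a random choice fails with probability at most $4^me^{-2m}<1$.

Conditions (a) and (b) of Lemma \ref{robust} hold whatever the answers are. A class receives at most $2R$ tests from each of at most $16$ cohorts, which gives (a). A cohort submitting tests of class $e$ at step $\tau$ has height at least $\tau/2\geq2e$, and $2e\leq h/4$. So every test of class at least $e$ lies in one interval of $M/4^e$ rows and one interval of $M/4^e$ columns. By the definition of a state, these two intervals meet at most $16\cdot2\cdot2\cdot2R/4^e$ tests of class $e$, which gives (b). Also, under (P2) with $i=0$, each class has total weight at most $32R$.

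Call a round \emph{bad} if more than $R$ of its matching queries are answered wrongly.

\begin{lemma}\label{step}
Assume (P1) and (P2). In a round that is not bad, no good state is popped and every state pushed is good.
\end{lemma}

\begin{proof}
At step $\tau$ a cohort has height $j\leq\tau$, so by Lemma \ref{robust} at most $\eta_j$ of its estimates are wrong. A pushed state thus has at least $\gamma_j-2\eta_j=\gamma_{j+1}$ segments containing hits.

If the top state is good, choose a child containing a hit from each of its segments that contains one. At least $\gamma_j-\eta_j$ of these children have positive estimates. They form a state by (P2), so the cohort pushes.
\end{proof}

Call a cohort \emph{lucky} if, in every initial part and every final part of its $2h$ rounds, at most a quarter of the rounds are bad.

\begin{lemma}\label{lucky}
Assume (P1) and (P2). A lucky cohort is not abandoned, and its final top state is good. If there are $\beta$ bad rounds, then at most $8\beta$ cohorts are not lucky.
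\end{lemma}

\begin{proof}
Among the states above the bottom of the stack, consider the number that are good minus the number that are not. By Lemma \ref{step}, this increases by one in a round that is not bad. It decreases by at most one in a bad round. After $t$ steps of a lucky cohort it is at least $t/2$, and hence so is the height.

Suppose the final top state is not good. It was pushed in a bad round. The later steps form pairs, each consisting of the push and the pop of one state. By Lemma \ref{step}, each pair includes a bad round. So more than half of the rounds in this final part are bad, a contradiction.

Finally, consider the cohorts with an initial part in which more than a quarter of the rounds are bad. Take such a part for the earliest of them, discard all cohorts starting within it, and repeat. The parts taken are disjoint, so their total length is at most $4\beta$. They cover the starting rounds of all these cohorts, and those rounds are distinct. The same argument applies to final parts.
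\end{proof}

\mn
{\bf Proof of Lemma \ref{part}} There are fewer than $2G$ rounds, each with $O(R)$ matching queries. Including (iv), Algorithm C asks at most $C_1m$ matching queries, for an absolute constant $C_1$. Choose the constant $r$ so that $2(2/3)^rC_1\leq1/128$. The number of simulations for which even the true answers give a wrong weight is then dominated by a binomial variable of mean at most $m/128$. It is at most $m/64$ with probability $1-e^{-\Omega(m)}$.

Assume this, (P1) and (P2), and that there are fewer than $\eps(m+1)\leq m/64$ lies. Then fewer than $M/16$ matching queries are answered wrongly, and fewer than $G/16$ rounds are bad. By Lemma \ref{lucky}, the list in (iii) contains at least $(G/2)(R/8)=M/16$ hits.

The list has at most $M$ cells, so the deletion affects at most $M/64$ rows and $M/64$ columns. At least $M/32>m/64$ hits remain. Part (iv) identifies them exactly, since fewer than $2m$ answers are wrong. The failure probability is $O(1/m)$, and it is at most $1/100$ if $m^*$ is large. \qed

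\medskip
The adversary can defeat a call of Lemma \ref{part} by concentrating lies on it. Random tests let us recover at a cost proportional to the number of lies spent.

Let $m_0=n$, $m_{i+1}=m_i-\lceil m_i/64\rceil$ and $c_i=m_i+1$. Then $c_i\leq c_{i-1}\leq2c_i$ and $\sum_im_i\leq64n$. We keep a stack of matchings $\emptyset=F_0\subseteq F_1\subseteq\cdots$ with $|F_i|=n-m_i$. Call $F_i$ \emph{correct} if all its cells are hits.

An answer to a guess extending $F_i$ is an \emph{alarm} if it is less than $|F_i|$, when $m_i\geq2$, or less than $n$, when $m_i\leq1$. If $F_i$ is correct, a true answer is never an alarm. If not, the true answer to a uniformly random extension is an alarm with probability at least $1/3$, by (F2).

\mn
{\bf Algorithm D} Let $a$ be a large constant and $W=200n+4L/\eps$. A step with top matching $F_i$ has \emph{cost} $c_i$ and consists of (i) and (ii).

\mn
(i) (Random test.) Guess $ac_i$ independent uniformly random extensions of $F_i$. If there are more than $ac_i/6$ alarms, pop $F_i$ and end the step. This cannot happen for $i=0$.

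\mn
(ii) Otherwise, apply Lemma \ref{part} to the rows and columns not used by $F_i$, adding $F_i$ to each guess and subtracting $|F_i|$ from each answer. Push the union of $F_i$ and the output. If $m_i=0$, simply push a copy of $F_i$.

\mn
(iii) As soon as the total cost reaches $W$, stop and output the top matching.

\mn
{\bf Proof of Theorem \ref{lies}} The total cost $W'$ satisfies $W\leq W'\leq2W$, so the number of guesses is $O(n+L)$.

Call a step \emph{proper} if it pushes a correct matching or pops an incorrect one. If the top matching is $F_t$, define
$$\Phi=\sum_{i<t}\pm c_i,$$
where the sign is $+$ exactly when $F_{i+1}$ is correct. A proper step of cost $c$ increases $\Phi$ by at least $c$. Any other step decreases it by at most $2c$.

The steps containing at least $\eps c$ lies, where $c$ is the cost of the step, have total cost at most $L/\eps$. Call a step an \emph{accident} if it has fewer lies and is not proper. For large $a$, fewer than $\eps c$ lies cannot make us pop a correct matching. Nor can they save an incorrect one, unless fewer than $ac/4$ true answers are alarms, which has probability at most $e^{-ac/72}$. Together with Lemma \ref{part}, this shows that the conditional probability $p$ of an accident, given the past, satisfies $p\leq1/50$ and $p=O(1/c)$.

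The sum over the steps of $c\,(1_{\rm accident}-p)$ is a martingale. Its variance is at most $E[\sum c^2p]=O(W)$. By Chebyshev's inequality, with probability $1-O(1/W)$ the accidents have total cost at most $W'/25$. In that case, at the end,
$$\Phi\geq W'-3\Big(\frac L\eps+\frac{W'}{25}\Big)>128n\geq\sum_{i:\,m_i\geq1}c_i .$$
So the stack contains a correct $F_{i+1}$ with $m_i=0$. This is the secret, and everything above it is a copy of it. \qed

\mn
{\bf Proof of Theorem \ref{lower}} Let $n$ be large and $t=\lfloor c\log n/\log\log n\rfloor$, for a small constant $c>0$. Suppose an algorithm asks at most $tn$ guesses; by adding guesses, assume exactly $tn$. Answer $0$ to all of them. We find two secrets, each of which meets at most $n$ guesses. Both are then consistent with the answers.

Call a cell \emph{light} if it belongs to at most $10t$ guesses. Each row and column has at least $0.9n$ light cells. Mark each guess independently with probability $1/(4t)$. Call a light cell \emph{free} if all guesses containing it are marked. For small $c$, this has probability at least $(4t)^{-10t}\geq n^{-1/20}$.

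Fix sizes $g_1,g_2,\dots$ between $n^{1/10}$ and $3n^{1/10}$ with sum $n$. Independently partition the rows and the columns, uniformly at random, into sets $A_i$ and $B_i$ of size $g_i$. By Hoeffding's bound for sampling without replacement, with probability $1-o(1)$ every row and column of every square $A_i\times B_i$ has at least $0.8g_i$ light cells. Call a square \emph{simple} if no guess contains two of its cells. A square fails to be simple with probability at most $tn\,g_i^2(g_i/n)^2\leq n^{-1/2}$.

Fix the partitions and consider a simple square of side $g$ with the above degree property. Its light cells are free independently. If the free cells contain no perfect matching, Hall's theorem gives a set of rows and a set of columns, of total size $g+1$, spanning no free cell. If the smaller set has size $s$, they span at least $0.3gs$ light cells. The probability of this is at most
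$$\sum_{s\geq1}2g^{2s}\exp(-0.3\,gs\,n^{-1/20})=o(1/n).$$

By Markov's inequality, at most $n/2$ guesses are marked with probability at least $1/2$, and the squares that are not simple contain at most $n^{2/3}$ rows with probability $1-o(1)$. So there is an outcome with both properties, in which every square has the degree property and every simple square has a free perfect matching.

Take these matchings, and light perfect matchings in the other squares, which exist by (F1). Their union meets at most $n/2+10tn^{2/3}$ guesses. By (F1) again, the first square has a light perfect matching avoiding one of the cells used. Substituting it gives a second secret, which meets at most $30tn^{1/10}$ further guesses. Both secrets meet at most $n$ guesses. \qed

\section{Concluding Remarks}

We have determined the order of the query complexity of Mastermind without repeated colors for all $k\geq n$ and both kinds of answers. The constant in Theorem \ref{main} is large, and we have not tried to reduce it. The best constant for Permutation Mastermind remains unknown.

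Two questions about lies are left open. The first is whether Theorem \ref{lies} can be achieved in polynomial time; the main obstacle is that the matrix of Lemma \ref{robust} is found and decoded by exhaustive search. The second is whether the bound in Theorem \ref{lower} is attained.

\section*{Appendix: Proof of Lemma \ref{robust}}

Let $a$ be a large integer constant, and put $Q=512aR$ and $\delta=1/512$. Make $a2^d$ copies of each test of class $d$. Place the copies in $Q$ slots, one at a time and in order of increasing class. Each copy goes to a uniformly random slot among those holding nothing that clashes with it. By (b), fewer than
$$\sum_{e\geq0}\frac{128R}{4^e}\,a2^e=\frac Q2$$
slots are excluded. Thus, given the earlier choices, a copy lands in a fixed set $U$ of slots with probability at most $2|U|/Q$.

Give every copy an independent random sign. Each slot now defines a signed sum of pairwise non-clashing tests, and these sums cost $2Q=O(R)$ matching queries. As the estimate, take a vector of non-negative integers, with total at most $32R$ in each class, that agrees with as many of the reported sums as possible.

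Let $z$ be the difference between the estimate and the true weights. Under the assumptions of the lemma, $z$ is an integer vector with $\ell_1$-norm at most $64R$ in each class, and at most $2R$ of the signed sums are non-zero on $z$. Define
$$\lambda(z)=\frac1R\sum_d2^d\,\big|\{\mbox{tests $X$ of class $d$}: z_X\neq0\}\big| .$$
It suffices to show that, with positive probability, every integer vector $z$ with these $\ell_1$-bounds and with $\lambda(z)>\delta$ has more than $2R$ non-zero sums. We then fix such a placement and such signs.

Fix $z$ and write $\lambda=\lambda(z)$. The tests in its support have $Y=a\lambda R$ copies. Call a slot \emph{rich} if it holds at least $Y/(2Q)=\lambda/1024$ of them. The rich slots hold at least $Y/2$ of these copies. Choose a constant $0<\beta\leq1/128$ with $(3/\beta)^{512\beta}\leq2^\delta$, and put $u=\lceil\beta Q\rceil$. If there are fewer than $u$ rich slots, then some set of at most $\beta Q$ slots holds at least $Y/2$ of the copies. This has probability at most
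$$(3/\beta)^{\beta Q}\,2^Y(2\beta)^{Y/2}\leq 2^{a\delta R}\,4^{-Y}\leq2^{-a\lambda R}.$$

Otherwise, fix $u$ rich slots. By Erd\H{o}s' theorem \cite{Erd}, a sum of $t\geq1$ non-zero numbers with independent random signs vanishes with probability at most $\binom t{\lfloor t/2\rfloor}2^{-t}\leq\min\{1/2,t^{-1/2}\}$. So the sums of these slots vanish on $z$ independently, each with probability at most $\rho=\min\{1/2,32/\sqrt\lambda\}$. For large $a$ we have $2R\leq u/10$, and the probability that at most $2R$ of them are non-zero is at most
$$\sum_{t\leq u/10}\binom ut\rho^{0.9u}\leq2^{u/2}\rho^{0.9u}\leq\rho^{0.4u}.$$
Since $\lambda>\delta$, the two probabilities add up to at most $2(2+\lambda)^{-caR}$, where $c>0$ does not depend on $a$.

We now count the vectors $z$ with $2^i<2+\lambda(z)\leq2^{i+1}$, for $i\geq1$. By (a) and the $\ell_1$-bound, each class $d\leq i+1$ allows $2^{O(R)}$ choices. In class $d=i+1+t$, $t\geq1$, at most $R/2^t$ entries are non-zero, and the number of choices is at most
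$$\sum_{s\leq R/2^t}\binom{32R}s\binom{64R}s2^s\leq2^{O(tR/2^t)}.$$
Hence there are at most $2^{C'iR}$ such vectors, for an absolute constant $C'$. The total failure probability is at most $\sum_{i\geq1}2\cdot2^{(C'-ca)iR}$, which is less than $1$ when $a$ is large. \qed

\end{document}
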